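\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\Ww}{{\mathcal W}}
\newcommand{\one}{{\bf 1}}
\newcommand{\SF}{{\rm Sf}}
\newcommand{\Fev}{\Ff^1_{\rm ev}}
\newcommand{\Fodd}{\Ff^1_{\rm odd}}
\newcommand{\Fcov}{\widetilde{\Ff}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\ori}{or}
\newcommand{\pf}{\noindent{\bf Proof.} }
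\newcommand{\epf}{\hfill$\Box$\par\vspace{.2cm}}
\begin{document}

\title[An elementary approach to the $\ZM_2$-valued spectral flow]
{An elementary approach to the $\ZM_2$-valued spectral flow and its
isomorphism theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carey, Phillips and Schulz-Baldes attached a $\ZM_2$-valued spectral flow to
paths of real skew-adjoint Fredholm operators. They proved that it is additive
and homotopy invariant, that it maps the fundamental group isomorphically onto
$\ZM_2$, and that it obeys a Toeplitz index formula. Short proofs of these
results are given here. The fundamental group is computed with Schur
complements, without the Calkin algebra, fibrations, Bott periodicity or
Kuiper's theorem. Both components of the space are covered. On the odd one, an
ambiguity in the original definition is removed by orienting the kernels.
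\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary and self-contained proof of
the main results of Carey, Phillips and Schulz-Baldes \cite{CPS}. These concern
a $\ZM_2$-valued spectral flow $\SF_2$ for paths in the space $\Ff^1(\Hh)$ of
skew-adjoint Fredholm operators on a separable, infinite dimensional real
Hilbert space $\Hh$. It is defined, after the model of \cite{Ph}, as a sum over
a partition of the path, and the results are:
\begin{enumerate}[(i)]
\item the sum does not depend on any choice, is additive under concatenation
and is homotopy invariant \cite[Theorems 4.2 and 4.3]{CPS};
\item it induces an isomorphism $\pi_1(\Ff^1(\Hh))\to\ZM_2$
\cite[Theorem 7.1]{CPS};
\item between suitably conjugate complex structures it is the kernel dimension
mod $2$ of a Toeplitz operator \cite[Theorem 8.1]{CPS}.
\end{enumerate}

Sections~\ref{sec-finite} and \ref{sec-prelim} collect some linear algebra and
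recall the double cover of $\Ff^1(\Hh)$ formed by the orientations of the
kernels. In Section~\ref{sec-def} the sum is identified with transport in this
cover, which gives all of (i) at once. The substantial statement is (ii), and it
takes two steps. Section~\ref{sec-inv} contracts any compact family of
\emph{invertible} skew-adjoint operators by three explicit homotopies.
Section~\ref{sec-iso} then covers $\Ff^1(\Hh)$ by open sets in which the
invertibles have just two components, and shows that all passages from one
component to the other define the same element of $\pi_1$, of order at most
two. The index formula (iii) is a direct computation
(Section~\ref{sec-index}). The tools are the spectral theorem, path and homotopy
lifting for a double cover, and the connectedness of ${\rm GL}^+(n,\RM)$.

One point in the statements needs care. For a one-dimensional kernel,
\cite[Definition 2.1]{CPS} asks for a rotation of one line onto another, and
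the result depends on the direction in which the lines are matched. We
therefore orient such kernels. Section~\ref{sec-ex} shows that (i) fails if
this is ignored. Nothing changes for operators with even dimensional kernel.

Let us now relate this to earlier work. That $\pi_1(\Ff^1(\Hh))\cong\ZM_2$ is
due to Atiyah and Singer \cite{AS}, who determined the entire homotopy type. The
proof of (ii) in \cite{CPS} passes to the Calkin algebra by the Bartle--Graves
theorem, and then uses a Serre fibration, Kuiper's theorem \cite{Kui} and the
components of a restricted orthogonal group \cite{CO}. The Clifford module
version of the flow in \cite{BCLR} also draws on the homotopy equivalences of
\cite{AS}. See \cite{DS} for further developments under the name orientation
flow. The double cover is not new: it is the orientation cover of the Pfaffian
line bundle \cite{Fre}, and we construct it by spectral subspaces as Upmeier
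does \cite{Up1,Up2}. In \cite{Up1} it is described as the universal cover, the
value of $\pi_1$ being taken as known. The odd component is also the subject of
a paper by Doll \cite{Dol}, which we have not been able to consult, so no
priority is claimed for the remark on orientations.

What this note adds is the argument of Sections~\ref{sec-inv} and
\ref{sec-iso}. The conclusion of Section~\ref{sec-inv} is a known consequence of
Kuiper's theorem, and its proof keeps Kuiper's plan of splitting off a constant
summand and finishing with an Eilenberg swindle (see also \cite{ASe}). The
splitting, which is the laborious step for general operators, takes a few lines
here because a compact family of skew forms has an infinite dimensional, almost
isotropic subspace. Section~\ref{sec-iso} combines the standard Schur reduction
with a subdivision as in van Kampen's theorem. Higher homotopy groups and the
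physical applications in \cite{CPS} are not considered.

\section{Orientations and $\ZM_2$-valued spectral flow in finite dimension}
\label{sec-finite}

For a real Hilbert space $E$, let $\Ss(E)$ be the bounded skew-adjoint
operators on $E$ and $\Gg(E)$ the invertible ones, with the norm topology. A
complex structure is an $I\in\Ss(E)$ with $I^2=-\one$. In this section $E$ has
finite dimension. An orientation of $E$ is a unit vector in its top exterior
power, so the zero space has the two orientations $\pm1$.

Let $S\in\Ss(E)$. The form $\langle Sv,w\rangle$ is symplectic on $E/\Ker S$.
This quotient therefore has even dimension $2m$ and is oriented by the $m$-th
power of the form. Together with an orientation $o$ of $\Ker S$ one obtains an
orientation of $E$, denoted by $o\wedge S$. The map $o\mapsto o\wedge S$ is a
bijection. For invertible $S$ we write $\ori(S)=1\wedge S$. In a basis, $\ori(S)$
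is the sign of a Pfaffian, so it varies continuously with $S$. For an
isomorphism $V:E'\to E$ and an invertible skew-adjoint $S'$ on a further space,
the construction gives
\begin{gather}
(V^{-1}o)\wedge(V^*SV)\;=\;V^{-1}(o\wedge S)\;,\label{eq-nat}\\
o\wedge(S\oplus S')\;=\;(o\wedge S)\wedge\ori(S')\;,\qquad
o\wedge(-S)\;=\;(-1)^m\,o\wedge S\;.\label{eq-sum}
\end{gather}

\begin{lemma}\label{lem-two}
If $\dim E$ is even and positive, $\Gg(E)$ has two path components, and they are
distinguished by $\ori$.
\end{lemma}

\pf Symplectic bases show that any $S_0,S_1\in\Gg(E)$ are related by
$S_1=A^*S_0A$ with $A$ invertible. By \eqref{eq-nat}, $\ori(S_0)=\ori(S_1)$ if
and only if $\det A>0$. In that case a path of invertibles from $\one$ to $A$
joins $S_0$ to $S_1$. Both signs of $\det A$ occur, and $\ori$ is continuous.
\epf

A kernel of dimension at most one is called \emph{minimal}. Minimal kernels will
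always be oriented: by $+1$ if they vanish, and by a chosen unit vector
otherwise. The kernel of $V^*SV$ carries the orientation pulled back from that
of $S$.

\begin{definition}\label{def-finite}
Let $S_0,S_1\in\Ss(E)$ have minimal kernels, oriented by $o_0,o_1$. Then
$\SF_2(S_0,S_1)\in\ZM_2=\{0,1\}$ is $0$ if $o_0\wedge S_0=o_1\wedge S_1$, and
$1$ otherwise.
\end{definition}

In even dimension this records the sign of $\det A$ for $S_1=A^*S_0A$, which is
the definition in \cite{CPS}. In odd dimension it is that of \cite{CPS} with the
rotation required to take $o_0$ to $o_1$.

\section{Two preliminaries on skew-adjoint operators}
\label{sec-prelim}

For $T\in\Ff^1=\Ff^1(\Hh)$ and $a>0$ set
$$
Q_a(T)\;=\;\chi_{(-a,a)}(\imath T)\;=\;\chi_{[0,a^2)}(T^*T)\;,
\qquad
E_a(T)\;=\;\Ran Q_a(T)\;\subset\;\Hh\;.
$$
Let $\Uu_a$ consist of those $T$ for which $a^2$ is not in the spectrum of
$T^*T$ and $E_a(T)$ has finite dimension. It is open, and $Q_a$ is continuous on
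it by the Riesz formula. Every Fredholm $T$ lies in $\Uu_a$ for small $a$. Since
$\dim\Ker T\equiv\dim E_a(T)$ mod $2$, the parity of the kernel splits $\Ff^1$
into two open sets $\Fev$ and $\Fodd$.

Let $\Fcov$ be the set of pairs $(T,o)$, where $T\in\Ff^1$ and $o$ is an
orientation of $\Ker T$. When $E_a(T)$ has finite dimension, it receives the
orientation $o^a=o\wedge(T|_{E_a(T)})$.

\begin{lemma}\label{lem-cover}
There is a topology making $\Fcov\to\Ff^1$ a double cover with the following
property. If $x\mapsto T_x$ is a continuous family and $x\mapsto Q_a(T_x)$ is
continuous and of finite rank, then $o\mapsto o^a$ identifies the pullback of
$\Fcov$ with the orientation cover of the vector bundle $E_a(T_x)$.
\end{lemma}

\pf Suppose that a family satisfies the hypothesis for two values $a<b$. The
spaces $E_b(T_x)\ominus E_a(T_x)$ then form a vector bundle on which $T_x$ acts
continuously and invertibly, and by \eqref{eq-sum}
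$$
o^b\;=\;o^a\wedge\ori\big(T_x|_{E_b(T_x)\ominus E_a(T_x)}\big)\;.
$$
So $o^a\mapsto o^b$ is an isomorphism of the two orientation covers. Applied
over $\Uu_a\cap\Uu_b$, this glues the orientation covers over the sets $\Uu_a$
to a double cover of $\Ff^1$. Applied to the part of a given family that lies in
$\Uu_b$, for each $b$, it yields the stated property.
\epf

The second preliminary is the Schur complement. Given an orthogonal splitting
$\Hh=L\oplus M$, let $\Ww_L\subset\Ss(\Hh)$ be the open set of operators whose
compression to $M$ is invertible.

\begin{lemma}\label{lem-schur}
The formula
$$
T\;=\;
\begin{pmatrix}\one&Z^*\\0&\one\end{pmatrix}
\begin{pmatrix}S&0\\0&D\end{pmatrix}
\begin{pmatrix}\one&0\\Z&\one\end{pmatrix}
$$
defines a homeomorphism $(S,D,Z)\mapsto T$ from
$\Ss(L)\times\Gg(M)\times\Bb(L,M)$ onto $\Ww_L$, where $\Bb(L,M)$ denotes the
bounded operators. The operator $T$ is invertible, or Fredholm, exactly when its
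Schur complement $S$ is, and $\Ker T\cong\Ker S$.
\end{lemma}

\pf The inverse map sends
$\left(\begin{smallmatrix}A&-C^*\\C&D\end{smallmatrix}\right)$ to the triple
with $Z=D^{-1}C$ and $S=A-Z^*DZ$. The triangular factors are invertible.
\epf

\section{The $\ZM_2$-valued spectral flow and its basic properties}
\label{sec-def}

Let $t\in[0,1]\mapsto T_t\in\Ff^1$ be a continuous path whose end points have
minimal kernels, oriented by $o_0$ and $o_1$. By compactness there are a
partition $0=t_0<\dots<t_N=1$ and numbers $a_n>0$ such that, on $[t_{n-1},t_n]$,
the projections $Q_{a_n}(T_t)$ are continuous, of finite rank, and at distance
less than $1$ from each other. (The requirements in \cite{CPS} are stricter, so
every choice allowed there is allowed here.) For each $n$ choose
$R_n\in\Ss(\Ker T_{t_n})$ with minimal kernel, oriented by $k_n$. At the ends
take $R_0=0$, $R_N=0$ and $k_0=o_0$, $k_N=o_1$. Extend $R_n$ by zero and put
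$$
T_n^{(a)}\;=\;(T_{t_n}+R_n)|_{E_a(T_{t_n})}\;,
\qquad
V_n\;=\;Q_{a_n}(T_{t_n})\,:\;E_{a_n}(T_{t_{n-1}})\to E_{a_n}(T_{t_n})\;.
$$
The map $V_n$ is an isomorphism, since the two projections have equal rank and
distance less than $1$. The following is \cite[Definition 4.1]{CPS}.

\begin{definition}\label{def-flow}
The $\ZM_2$-valued spectral flow of the path is
\begin{equation}\label{eq-flow}
\SF_2(t\mapsto T_t)\;=\;\sum_{n=1}^N
\SF_2\big(T_{n-1}^{(a_n)},\,V_n^*\,T_n^{(a_n)}\,V_n\big)\;\in\;\ZM_2\;.
\end{equation}
For a loop the kernel of $T_0=T_1$ may be arbitrary, and one takes any
$(R_0,k_0)=(R_N,k_N)$.
\end{definition}

\begin{theorem}\label{theo-basic}
The sum \eqref{eq-flow} vanishes if and only if the lift of the path to $\Fcov$
that starts at $o_0$ ends at $o_1$. For a loop, it vanishes if and only if the
lifts are closed. Moreover:
\begin{enumerate}[{\rm (i)}]
\item $\SF_2$ is independent of the choice of the $t_n$, $a_n$, $R_n$ and $k_n$;
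\item it is additive under concatenation, the same orientation being used for
both paths at their common point;
\item it is invariant under homotopies with fixed end points;
\item it is unchanged when $T_t$ is replaced by $T_{1-t}$ or by $-T_t$;
\item it vanishes on paths of invertible operators.
\end{enumerate}
\end{theorem}

\pf Orient $\Ker T_{t_n}$ by $\omega_n=k_n\wedge R_n$. By \eqref{eq-sum},
$k_n\wedge T_n^{(a)}=\omega_n^a$. By \eqref{eq-nat}, the $n$-th summand is
therefore zero exactly when $V_n$ takes $\omega_{n-1}^{a_n}$ to
$\omega_n^{a_n}$. Now the maps
$$
Q_{a_n}(T_t)\,:\;E_{a_n}(T_{t_{n-1}})\to E_{a_n}(T_t)\;,\qquad t\in[t_{n-1},t_n]\;,
$$
are isomorphisms that lead continuously from the identity to $V_n$. So $V_n$
transports orientations along the bundle $E_{a_n}(T_t)$. By
Lemma~\ref{lem-cover}, the $n$-th summand is $0$ if the lift through
$\omega_{n-1}$ arrives at $\omega_n$, and $1$ if it arrives at $-\omega_n$.
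Adding over $n$ proves the first two assertions.

Items (i), (ii), (iii) and invariance under reversal now follow from path and
homotopy lifting. For $-T_t$ use the operators $-R_n$ and the same $k_n$. The two
orientations compared in each summand then change by the same sign, by
\eqref{eq-sum}. For (v) take all $a_n$ so small that the spaces $E_{a_n}(T_t)$
vanish.
\epf

In particular, $\SF_2$ defines a homomorphism $\pi_1(\Ff^1,T)\to\ZM_2$ for each
base point $T$, compatible with changes of base point. The next lemma provides
the normalisation.

\begin{lemma}\label{lem-norm}
Let $I$ be a complex structure on a finite dimensional subspace $K\subset\Hh$,
and let $t\in[0,1]\mapsto D_t$ be a path in $\Gg(K^\perp)$. Then
$T_t=(1-2t)I\oplus D_t$ has flow $\frac12\dim K$ {\rm mod} $2$.
\end{lemma}

\pf Choose $0<a<1$ with $D_t^*D_t\geq a^2$ for all $t$. On the interval
$|1-2t|\leq a/2$ one has $E_a(T_t)=K$, and elsewhere $T_t$ is invertible. Hence
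the flow is $\SF_2(\frac a2I,-\frac a2I)$, which is given by \eqref{eq-sum}.
\epf

\section{Contracting families of invertible operators}
\label{sec-inv}

\begin{prop}\label{prop-inv}
Every continuous map $x\mapsto T_x$ from a compact space to $\Gg(\Hh)$ is
homotopic in $\Gg(\Hh)$ to a constant map. In particular, $\Gg(\Hh)$ is path
connected and simply connected.
\end{prop}

\pf Fix $r>\max_x\|T_x\|$. By compactness there are
$B_1,\dots,B_k\in\Ss(\Hh)$ such that every $T_x^{-1}$ is at distance less than
$1/r$ from one of them. Choose an orthonormal sequence $e_1,e_2,\dots$
inductively with $e_n\perp B_je_m$ for all $j$ and all $m<n$. As the $B_j$ are
skew-adjoint, $e_n\perp B_je_m$ then holds for \emph{all} $m$ and $n$. Let $M$ be
the closed span of $e_2,e_4,\dots$, let $P$ be the orthogonal projection onto
$M$, and let $L=M^\perp$. Then $PB_jP=0$, and so
\begin{equation}\label{eq-isotropic}
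\|PT_x^{-1}P\|\;<\;1/r\qquad\mbox{for all }x\;.
\end{equation}
Both $L$ and $M$ have infinite dimension, so $M$ can be identified with a
countable sum of copies of $L\oplus L$. Let
$\sigma=\left(\begin{smallmatrix}0&-\one\\\one&0\end{smallmatrix}\right)$ on
$L\oplus L$, and let $I=\sigma\oplus\sigma\oplus\cdots$ on $M$, extended by zero
on $L$. We apply three homotopies.

The first is $T_x+sI=T_x(\one+sT_x^{-1}I)$ for $0\leq s\leq r$. The last factor
is block triangular on $L\oplus M$, with diagonal entries $\one$ and
$\one+s(PT_x^{-1}P)I$. It is invertible by \eqref{eq-isotropic}.

The compression of $T_x+rI$ to $M$ is $D_x=rI+PT_xP$. Since $\|T_x\|<r$, the
segment from $D_x$ to $rI$ lies in $\Gg(M)$. Thus $T_x+rI$ has coordinates
$(S_x,D_x,Z_x)$ in Lemma~\ref{lem-schur}, with $S_x\in\Gg(L)$. The second
homotopy keeps $S_x$ fixed, shrinks $Z_x$ to $0$, and moves $D_x$ to $rI$ and on
to $I$. It ends at $S_x\oplus I$.

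For the third, note that $\sigma$ anticommutes with $S\oplus(-S)$ for every
$S\in\Gg(L)$. Hence
$$
\Sigma_\theta\;=\;\cos\theta\;\sigma+\sin\theta\;\big(S\oplus(-S)\big)
\qquad\mbox{satisfies}\qquad
\Sigma_\theta^*\Sigma_\theta\;=\;\cos^2\theta+\sin^2\theta\;(S^*S\oplus S^*S)\;.
$$
For $0\leq\theta\leq\pi/2$ this is a path of invertibles from $\sigma$ to
$S\oplus(-S)$, depending continuously on $S$. Use it with $S=-S_x$ in all
summands of $M$ at once, regroup, and run it backwards with $S=S_x$:
\begin{align*}
S_x\oplus\sigma\oplus\sigma\oplus\cdots
&\;\simeq\;S_x\oplus\big((-S_x)\oplus S_x\big)\oplus\big((-S_x)\oplus S_x\big)\oplus\cdots\\
&\;=\;\big(S_x\oplus(-S_x)\big)\oplus\big(S_x\oplus(-S_x)\big)\oplus\cdots
\;\simeq\;\sigma\oplus\sigma\oplus\cdots\;.
\end{align*}
The same block is repeated throughout, so these homotopies are norm continuous
and consist of invertibles. The result does not depend on $x$. The last claim is
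the case of a two-point space and of a circle.
\epf

\section{The fundamental group}
\label{sec-iso}

\begin{theorem}\label{theo-iso}
The spaces $\Fev$ and $\Fodd$ are path connected, and $\SF_2$ maps the
fundamental group of each isomorphically onto $\ZM_2$.
\end{theorem}

\pf We begin with $\Fev$ and write $\Gg=\Gg(\Hh)$. If $T\in\Fev$ and $R$ is a
complex structure on $\Ker T$, then $T+sR\in\Gg$ for all $s>0$. So $\Fev$ is path
connected by Proposition~\ref{prop-inv}.

Fix a base point $J\in\Gg$. A path $\gamma$ in $\Fev$ with ends in $\Gg$ becomes
a loop when its ends are joined to $J$ within $\Gg$. Since $\Gg$ is simply
connected, the class $[\gamma]\in\pi_1(\Fev,J)$ of this loop depends only on
$\gamma$. It is multiplicative under concatenation, invariant under homotopies
with fixed ends, and trivial if $\gamma$ lies in $\Gg$. The loop has the same
flow as $\gamma$. Lemma~\ref{lem-norm} with $\dim K=2$ thus shows that $\SF_2$ is
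onto, and it remains to prove that $\pi_1(\Fev,J)$ has at most two elements.

\emph{Step 1: paths in one chart.} Let $E\subset\Hh$ have finite, even and
positive dimension. By Lemma~\ref{lem-schur}, $\Ww_E$ is an open subset of $\Fev$
and
$$
\Ww_E\;\cong\;\Ss(E)\times\Gg(E^\perp)\times\Bb(E,E^\perp)\;,
\qquad
\Ww_E\cap\Gg\;\cong\;\Gg(E)\times\Gg(E^\perp)\times\Bb(E,E^\perp)\;.
$$
By Proposition~\ref{prop-inv} and Lemma~\ref{lem-two}, $\Ww_E$ is simply
connected, while $\Ww_E\cap\Gg$ has two path components, distinguished by
$\ori(S)$ for the Schur complement $S$. The class of a path in $\Ww_E$ with
invertible ends therefore depends only on the components in which it starts and
ends. It is trivial if they coincide. If the path crosses from one to the other,
its class is a certain element $c_E$ for one direction and $c_E^{-1}$ for the
other.

\emph{Step 2: all crossings have the same class.} Let $F\supsetneq E$ also have
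finite even dimension. Take a path $S_t$ in $\Ss(E)$ between the two components
of $\Gg(E)$, directed as in the definition of $c_E$. For $B\in\Gg(F\ominus E)$
and $D\in\Gg(F^\perp)$, the path
$$
S_t\oplus B\oplus D
$$
lies in $\Ww_E\cap\Ww_F$. In $\Ww_E$ its Schur complement is $S_t$, so its class
is $c_E$ whatever $B$ is. In $\Ww_F$ its Schur complement is $S_t\oplus B$, so it
is again a crossing, and its direction is reversed by changing $\ori(B)$. Hence
$c_E=c_F=c_F^{-1}$. Any two subspaces $E$ are properly contained in a common $F$.
Thus all $c_E^{\pm1}$ equal a single element $c$, and $c^2=1$.

\emph{Step 3: crossings generate.} The sets $\Ww_E$ together with $\Ww_0=\Gg$
cover $\Fev$, because $T\in\Ww_{\Ker T}$. Cut a given loop at $J$ into finitely
many pieces, each lying in one of these open sets. At each cut point $T$ insert
the path $T+sR$, $0\leq s\leq\delta$, with $R$ as above, followed by its reverse.
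For small $\delta>0$ it stays in both adjacent sets. The loop is now a
concatenation of paths with invertible ends, each within one set of the cover.
Its class is a power of $c$, so $\pi_1(\Fev,J)=\{1,c\}$.

Finally consider $\Fodd$. Write $\Hh=\RM e\oplus\Hh'$ with a unit vector $e$.
Every skew-adjoint operator is of the form $0\oplus T'$ plus an off-diagonal part
of rank at most two. Shrinking that part to zero is a deformation retraction of
$\Fodd(\Hh)$ onto $0\oplus\Fev(\Hh')$. As $E_a(0\oplus T')=\RM e\oplus E_a(T')$,
the map $o\mapsto e\wedge o$ identifies the two double covers. So the loops
$0\oplus T'_t$ and $T'_t$ have the same flow, and the even case applies.
\epf

\section{The index formula}
\label{sec-index}

For complex structures $J_0,J_1$ on $\Hh$, let $\SF_2(J_0,J_1)$ be the flow along
the segment $T_t=(1-t)J_0+tJ_1$. The next result contains
\cite[Proposition 6.2]{CPS}. The anticommuting pair in its proof also appears in
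\cite{CPS}, and is familiar from the theory of pairs of projections \cite{ASS}.

\begin{prop}\label{prop-pair}
If $J_0+J_1$ is Fredholm, the segment lies in $\Ff^1$ and
$$
\SF_2(J_0,J_1)\;=\;\tfrac12\dim\Ker(J_0+J_1)\;\;{\rm mod}\;2\;.
$$
\end{prop}

\pf Put $X=\frac12(J_0+J_1)$ and $Y=\frac12(J_0-J_1)$. Then $XY=-YX$,
$X^2+Y^2=-\one$ and $T_t=X+(1-2t)Y$. It follows that
$$
T_t^*T_t\;=\;X^*X+(1-2t)^2\,Y^*Y\;\geq\;(1-2t)^2\;,
$$
so $T_t$ is invertible for $t\neq\frac12$. The space $K=\Ker X$ is invariant
under $Y$, which restricts to a complex structure on it. Thus
$T_t=(1-2t)Y|_K\oplus D_t$, and $D_{1/2}=X|_{K^\perp}$ is invertible as well
because $X$ is Fredholm. Now apply Lemma~\ref{lem-norm}.
\epf

\begin{theorem}\label{theo-index}
Let $J$ be a complex structure on $\Hh$ and $O$ an orthogonal operator with
$[J,O]$ compact. Let $P$ be the orthogonal projection onto $\Ker(J-\imath)$ in the
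complexification of $\Hh$. Then
$$
\SF_2(J,OJO^*)\;=\;\dim_\CM\Ker\big(POP|_{\Ran P}\big)\;\;{\rm mod}\;2\;.
$$
\end{theorem}

\pf The operator $J+OJO^*$ differs from $2J$ by a compact operator, so
Proposition~\ref{prop-pair} applies. Its kernel $K$ is $J$-invariant, since $J=Y$
there. The complexification of $K$ splits into the eigenspaces of $J$ for
$\pm\imath$. They are exchanged by complex conjugation, so each has complex
dimension $\frac12\dim K$. The one for $-\imath$ consists of the vectors $w$ with
$Jw=-\imath w$ and $OJO^*w=\imath w$, that is, with $Pw=0$ and $O^*w\in\Ran P$.
This space is the image under $O$ of $\Ker(POP|_{\Ran P})$.
\epf

\section{An example with one-dimensional kernels}
\label{sec-ex}

Let us show that the orientations in Definition~\ref{def-finite} are needed. On
$\Hh=\RM^3\oplus\Hh'$ consider $T_t=S_t\oplus2J'$, where $J'$ is a complex
structure, $S_tw=v_t\times w$, and $v_t$ runs along a half circle of unit vectors
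from $v_0$ to $v_1=-v_0$. Then $\Ker T_t=\RM v_t$ and $S_1=-S_0$.

Suppose that orientations are ignored, and that no rotation is made when two
kernels already coincide. For $a=\frac32$ one has $E_a(T_t)=\RM^3$ throughout.
The sum \eqref{eq-flow} with $N=1$ then compares $S_0$ with $-S_0$ on the plane
$v_0^\perp$ and gives $1$. For $a=\frac12$ and a fine partition, every summand
compares two zero operators on a line, and the sum gives $0$. So this reading is
not well defined.

If both end kernels are oriented by $v_0$, Definition~\ref{def-flow} gives $1$
for either choice of $a$, because the continuous orientation $v_t$ arrives at
$-v_0$. One may also fix an orientation of every line in $\Hh$ once and for all,
and use it for the end kernels. Then $\SF_2$ is a function of the path alone, and
Theorems~\ref{theo-basic} and \ref{theo-iso} give Theorems 4.2, 4.3 and 7.1 of
\cite{CPS} in their original wording, on both components.

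\begin{thebibliography}{99}

\bibitem{ASe} M.~F.~Atiyah, G.~Segal, {\sl Twisted $K$-theory},
arXiv:math/0407054.

\bibitem{AS} M.~F.~Atiyah, I.~M.~Singer, {\sl Index theory for skew-adjoint
Fredholm operators}, Publ. Math. IHES {\bf 37}, 5--26 (1969).

\bibitem{ASS} J.~Avron, R.~Seiler, B.~Simon, {\sl The index of a pair of
projections}, J. Funct. Anal. {\bf 120}, 220--237 (1994).

\bibitem{BCLR} C.~Bourne, A.~L.~Carey, M.~Lesch, A.~Rennie, {\sl The $KO$-valued
spectral flow for skew-adjoint Fredholm operators}, arXiv:1907.04981.

\bibitem{CO} A.~L.~Carey, D.~M.~O'Brien, {\sl Automorphisms of the infinite
dimensional Clifford algebra and the Atiyah--Singer mod $2$ index}, Topology
{\bf 22}, 437--448 (1983).

\bibitem{CPS} A.~L.~Carey, J.~Phillips, H.~Schulz-Baldes, {\sl Spectral flow for
skew-adjoint Fredholm operators}, J. Spectr. Theory {\bf 9}, 137--170 (2019).
Numbering and wording refer to arXiv:1604.06994.

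\bibitem{Dol} N.~Doll, {\sl Orientation flow for skew-adjoint Fredholm operators
with odd-dimensional kernel} (cited from memory).

\bibitem{DS} N.~Doll, H.~Schulz-Baldes, {\sl Skew localizer and $\ZM_2$-flows for
real index pairings}, arXiv:2101.09226.

\bibitem{Fre} D.~S.~Freed, {\sl On determinant line bundles}, in: Mathematical
Aspects of String Theory, 189--238 (World Scientific, 1987).

\bibitem{Kui} N.~H.~Kuiper, {\sl The homotopy type of the unitary group of
Hilbert space}, Topology {\bf 3}, 19--30 (1965).

\bibitem{Ph} J.~Phillips, {\sl Self-adjoint Fredholm operators and spectral
flow}, Canad. Math. Bull. {\bf 39}, 460--467 (1996).

\bibitem{Up1} M.~Upmeier, {\sl A categorified excision principle for elliptic
symbol families}, arXiv:1901.10818.

\bibitem{Up2} M.~Upmeier, {\sl Bordism invariance of orientations and real APS
index theory}, arXiv:2312.06818, Appendix~A.

\end{thebibliography}

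\end{document}
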